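\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The optimal rate of normal approximation\\ for the flux through a random conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the net flux through a periodic cell of width $L$ in $\R^d$, $d\ge2$, whose conductivity depends locally on independent random variables. We prove a central limit theorem with error $O(L^{-d/2})$ in the Wasserstein and Kolmogorov distances, centered at the homogenized value and scaled by the limiting variance. This removes the logarithmic factors from the bounds of Nolen and of Gloria and Nolen, which the latter authors expected to be necessary. The rate cannot be improved. We also settle when the variance degenerates: either it is of order $L^{-d}$, or the flux is deterministic for all large $L$. The proofs combine Stein's method with an operator bound for second differences of the energy and an interpolation between periodic ensembles.
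\end{abstract}

\section{Introduction}

Let $d\ge2$ and $L\in\mathbb N$, and view $D_L=[0,L)^d$ as a torus. Given a random symmetric matrix field $a$ and a constant $\beta\ge0$, let $\phi$ be the periodic solution, with mean zero, of
\begin{equation}\label{pde}
-\nabla\cdot a(x)(\nabla\phi+e_1)+\beta\phi=0,\qquad x\in D_L .
\end{equation}
We are interested in the law of the net flux
\[
\Gamma_{L,\beta}=\fint_{D_L}e_1\cdot a(x)(\nabla\phi+e_1)\,dx .
\]
For $\beta=0$ this is the usual periodic approximation of an entry of the homogenized matrix \cite{BP,Ow}.

Nolen \cite{N2} showed that the normalized flux is within $O(L^{-d/2}\log L)$ of a normal variable, provided its variance is at least of order $L^{-d}$. For the lattice model, Gloria and Nolen \cite{GN} proved a full central limit theorem with error $O(L^{-d/2}\log^dL)$, and stated their belief that the logarithmic correction is optimal. We show that no logarithm is needed in either result, that the rate $L^{-d/2}$ is sharp, and that the proviso on the variance fails only when the flux is not random at all.

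\subsection*{The random coefficient}

Let $\T_L=\Z^d/L\Z^d$ and $Q_k=k+[0,1)^d$. Distances $|x-y|$ and balls $B_r(x)$ are taken on the torus. The coefficient is $a(x)=a(x,Z)$, where $Z=(Z_k)_{k\in\T_L}$ are independent random variables in a measurable space $\mathcal Z$ and $a(x,z)$ is jointly measurable and symmetric. We make the assumptions of \cite{N2}, with constants $0<a_*\le a^*$ and $\tau>\sqrt d$:
\begin{itemize}
\item[(H1)] $a_*I\le a(x,z)\le a^*I$;
\item[(H2)] changing $z_k$ changes $a(\cdot,z)$ only in $B(k):=B_\tau(k)$;
\item[(H3)] $a(\cdot+k,Z)$ has the same law as $a(\cdot,Z)$ for all $k\in\Z^d$.
\end{itemize}
Truncating eigenvalues if necessary, we may assume that (H1) holds for every $z$.

To let $L\to\infty$ one needs a single model for all $L$. A \emph{local ensemble} consists of a law $\pi$ on $\mathcal Z$ and a measurable rule $\alpha(x,z)$, for $x\in\R^d$ and $z\in\mathcal Z^{\Z^d}$. The rule is symmetric, satisfies (H1), depends only on those $z_k$ with $|x-k|<\tau$, and obeys $\alpha(x+k,z)=\alpha(x,z_{\cdot+k})$. On $D_L$ we take the $Z_k$ i.i.d.\ with law $\pi$, extend them periodically, and put $a=\alpha(\cdot,Z)$.

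Both examples in \cite{N2} are local ensembles. The first is the \emph{checkerboard}, with $a=Z_kI$ on $Q_k$. The second is the \emph{Poisson pore model}, where $a=a^*I$ on a union of balls with Poisson centers and i.i.d.\ bounded positive radii, and $a=a_*I$ elsewhere, with $a_*<a^*$.

\subsection*{The energy}

Write $\xi=\nabla\phi+e_1$. The solution $\phi$ minimizes a quadratic energy, and
\[
F=F_L:=L^d\,\Gamma_{L,\beta}=\min_{v\in H^1(D_L)}\mathcal E_a(v),\qquad
\mathcal E_a(v)=\int_{D_L}(\nabla v+e_1)\cdot a(\nabla v+e_1)+\beta v^2 .
\]
In particular $0\le F\le a^*L^d$. The local size of the field is measured by
\[
\Phi_j=\|\xi\|_{L^2(B(j))}.
\]
By (H3), the moments of $\Phi_0$ are comparable to those of $\|\xi\|_{L^2(Q_0)}$, which are the ones used in \cite{N2}.

\subsection*{Main results}

Let $Y$ be a standard normal variable, $m_{L,\beta}=\E\Gamma_{L,\beta}$ and $\sigma^2_{L,\beta}=\Var\Gamma_{L,\beta}$. We use the distances
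\[
d_W(X,Y)=\sup_{\|h\|_{\rm Lip}\le1}|\E h(X)-\E h(Y)|,\qquad d_K(X,Y)=\sup_{x}|\Pm(X\le x)-\Pm(Y\le x)|.
\]
Unless stated otherwise, $C$ depends only on $d,a_*,a^*,\tau$. The first theorem has the same hypotheses as \cite[Theorem 1.1]{N2}.

\begin{theo}\label{T1}
Assume (H1)--(H3). There is $q=q(d,a^*/a_*)\ge8$ such that, for all $L$ and $\beta\ge0$ with $\sigma_{L,\beta}>0$,
\begin{equation}\label{main1}
(d_W+d_K)\Big(\frac{\Gamma_{L,\beta}-m_{L,\beta}}{\sigma_{L,\beta}},Y\Big)\le C\,\frac{L^{-3d/2}}{\sigma_{L,\beta}^2}\,\E[\Phi_0^q]^{4/q}.
\end{equation}
\end{theo}

The bound in \cite{N2} is for $d_W$ only. It contains a term of this form multiplied by $\log L$, and a further term $L^{-2d}\sigma_{L,\beta}^{-3}\E[\Phi_0^6]$. For local ensembles we can remove the moments and identify the limit.

\begin{theo}\label{T2}
For every local ensemble and $\beta\ge0$ there are constants $\bar\Gamma_\beta$ and $s_\beta\ge0$ such that, for all $L\ge2$,
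\begin{equation}\label{meanvar}
|m_{L,\beta}-\bar\Gamma_\beta|\le CL^{-d},\qquad |L^d\sigma_{L,\beta}^2-s_\beta^2|\le CL^{-d}\log L .
\end{equation}
If $s_\beta>0$, then
\begin{equation}\label{main2}
(d_W+d_K)\Big(L^{d/2}\,\frac{\Gamma_{L,\beta}-\bar\Gamma_\beta}{s_\beta},Y\Big)\le \frac{C}{s_\beta^2}\,L^{-d/2}.
\end{equation}
\end{theo}

It is left open in \cite{N2} which coefficients satisfy $\sigma_{L,\beta}^2\ge cL^{-d}$. For local ensembles the answer is the following.

\begin{theo}\label{T3}
For every local ensemble and $\beta\ge0$, we have $s_\beta=0$ if and only if $\Gamma_{L,\beta}=\bar\Gamma_\beta$ almost surely for every $L\ge3\tau$.
\end{theo}

Thus \eqref{main2} applies as soon as the flux is non-constant for a single $L\ge3\tau$. The degenerate case does occur with a random coefficient: for $\beta=0$, place neutral coated balls \cite{HS} at random in the unit cubes. Theorems \ref{T2} and \ref{T3} together give a statement with no non-degeneracy hypothesis.

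\begin{cor}\label{C}
For every local ensemble and $\beta\ge0$,
\[
(d_W+d_K)\big(L^{d/2}(\Gamma_{L,\beta}-\bar\Gamma_\beta),\,s_\beta Y\big)=O(L^{-d/2}).
\]
For every non-constant checkerboard and every Poisson pore model, $\inf_{\beta\ge0}s_\beta>0$, so the bound is uniform in $\beta$.
\end{cor}

The rate is optimal.

\begin{theo}\label{T4}
Consider a local ensemble and $\beta\ge0$ such that
\begin{equation}\label{skew}
\liminf_{L\to\infty}L^{2d}\,\big|\E(\Gamma_{L,\beta}-m_{L,\beta})^3\big|>0 .
\end{equation}
Then $s_\beta>0$, and there is $c>0$ such that each of the four distances in \eqref{main1} and \eqref{main2} is at least $cL^{-d/2}$ for large $L$. Condition \eqref{skew} holds for all $\beta\ge0$ if $a=(1+\delta Z_k)I$ on $Q_k$, where $Z_k\in[0,1]$ has non-zero third central moment and $\delta>0$ is small enough.
\end{theo}

The lattice version, which disproves the prediction in \cite{GN}, is Theorem \ref{T5} below. We do not claim that the factor $s_\beta^{-2}$ in \eqref{main2}, or the logarithm in the variance estimate \eqref{meanvar}, is optimal. Neither affects the order in $L$ of \eqref{main2}.

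Qualitative central limit theorems for the effective conductance are due to Biskup, Salvi and Wolff \cite{BSW} and to Rossignol \cite{R}, and the first rates to Nolen \cite{N1,N2}. On the lattice, \cite{GN} obtains the rate $L^{-d/2}\log L$ for the normalization \eqref{main1} and the rate $L^{-d/2}\log^dL$ for \eqref{main2}. The normal approximation bounds for the homogenization commutator by Duerinckx, Gloria and Otto \cite{DGO} and Duerinckx and Otto \cite{DO} also lose a logarithm. So do those of Fischer \cite{Fi}, who treats general fields with finite range of dependence, a class that we do not cover.

As for \eqref{meanvar}, the bias on the lattice was known to be $O(L^{-d}\log^dL)$ \cite{GNO}. Clozeau, Josien, Otto and Xu \cite{CJOX} proved the order $L^{-d}$ for smooth Gaussian ensembles in $d>2$. The rescaled variance on the lattice was known to converge at rate $L^{-d/2}$ up to logarithms \cite{GN,DGO}. The variance lower bounds in \cite{W,N1,GN} use that the energy is monotone in each variable, which is not available for a general rule $\alpha$.

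The logarithm in \cite{N2} comes from summing the absolute value of a kernel that decays like $|x|^{-d}$. We write the second difference of $F$ as a matrix element of one bounded operator, plus a remainder that is quadratic in the kernel and hence summable. Operator bounds are natural in the Gaussian setting \cite{N1,DO}, where one can differentiate. The point here is to make them work for finite differences.

Section \ref{S2} contains the form of Stein's method that we need, and Section \ref{S3} the deterministic estimates. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5}, \ref{S6} and \ref{S7}, respectively. Section \ref{S8} proves the bounds on the Green's function used from Section \ref{S5} on.

We write $n=L^d$. The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ denote the inner product and the norm, or operator norm, of $L^2$ on the torus. The norm of $L^r(\Pm)$ is $\|\cdot\|_r$. For a sequence on $\T_L$ we put $[h]_p=(n^{-1}\sum_j|h_j|^p)^{1/p}$. Multiplication by the indicator of $B(j)$ is written $1_j$.

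\section{Normal approximation}\label{S2}

In this section $F$ is any bounded function of finitely many independent variables $Z=(Z_j)$. We often use the Efron--Stein inequality $\Var F\le\frac12\sum_k\E|\Delta_kF|^2$, where $\Delta_kF$ is the change in $F$ when $Z_k$ is resampled.

For configurations $z,u$, let $z^{j\leftarrow u_j}$ be $z$ with $z_j$ replaced by $u_j$, and set
\[
D_jF(z,u)=F(z^{j\leftarrow u_j})-F(z).
\]
Let $Z'$ be an independent copy of $Z$. For $t\in[0,1]$, define $\tilde Z$ under $\Pm_t$ as follows. Independently for each $j$, we let $\tilde Z_j=Z_j$ with probability $t$, and otherwise we let $\tilde Z_j$ be a fresh copy. The triples $V_j=(Z_j,Z_j',\tilde Z_j)$ are then independent. Put
\[
X_j=D_jF(Z,Z'),\qquad \tilde X_j=D_jF(\tilde Z,Z')-D_jF(\tilde Z,Z),
\]
\[
T=\frac12\sum_jX_j\tilde X_j,\qquad S=\sum_jX_j\big(X_j^2+\tilde X_j^2\big)^{1/2}.
\]
The variable $\tilde X_j$ does not depend on $\tilde Z_j$, and it has the same law as $X_j$. Exchanging $Z_j$ and $Z_j'$ preserves the joint law of $(Z_j,Z_j',(V_k)_{k\ne j})$ and reverses the signs of $X_j$ and $\tilde X_j$. We call this the \emph{swap at $j$}. It shows that $\E_tS=0$.

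The first lemma is Chatterjee's identity \cite{Ch}, arranged so that all the $\tilde X_j$ are increments from one configuration $\tilde Z$. The second uses the monotonicity argument of Shao and Zhang \cite{SZ}.

\begin{lem}\label{Lcov}
For bounded $G$,
$\displaystyle\ \Cov(G(Z),F(Z))=\frac12\int_0^1\sum_j\E_t\big[D_jG(Z,Z')\,\tilde X_j\big]\,dt$.
\end{lem}

\begin{lem}\label{Lstein}
Let $\sigma^2=\Var F>0$, $W=(F-\E F)/\sigma$, and
\[
\epsilon_F=\sigma^{-2}\sup_t\max(\Var_tT,\Var_tS)^{1/2}.
\]
Suppose that $f$ is locally Lipschitz, and that a version of its derivative satisfies $|f'(x)-f'(y)|\le g(x)-g(y)$ for all $x\ge y$, for some function $g$. Then
\begin{equation}\label{stein}
|\E[f'(W)-Wf(W)]|\le\epsilon_F\big(\|f'(W)\|_2+\|g(W)\|_2\big).
\end{equation}
In particular, $(d_W+d_K)(W,Y)\le6\epsilon_F$.
\end{lem}

\pf{Lemma \ref{Lcov}} The polynomial $t\mapsto\E_t[G(Z)F(\tilde Z)]$ equals $\E G\,\E F$ at $t=0$ and $\E[GF]$ at $t=1$. Its derivative is
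\[
\sum_j\E_t\big[G(Z)\big(F(\tilde Z^{j\leftarrow Z_j})-F(\tilde Z^{j\leftarrow Z_j'})\big)\big]=-\sum_j\E_t[G(Z)\tilde X_j].
\]
By the swap at $j$, $-\E_t[G(Z)\tilde X_j]=\frac12\E_t[D_jG(Z,Z')\tilde X_j]$. \qed

\pf{Lemma \ref{Lstein}} Let $W_j=W+X_j/\sigma$. Lemma \ref{Lcov} gives $\int_0^1\E_tT\,dt=\sigma^2$ and
\[
\E[Wf(W)]=\frac1{2\sigma}\int_0^1\sum_j\E_t\big[(f(W_j)-f(W))\tilde X_j\big]\,dt .
\]
Since $g$ is nondecreasing,
\[
|f(W_j)-f(W)-f'(W)X_j/\sigma|\le (g(W_j)-g(W))X_j/\sigma .
\]
The linear terms contribute $\E f'(W)+\sigma^{-2}\int_0^1\Cov_t(f'(W),T)\,dt$ to $\E[Wf(W)]$. The remainder is bounded in absolute value by the integral over $t$ of
\[
\frac1{2\sigma^2}\sum_j\E_t\Big[(g(W_j)-g(W))X_j\big(X_j^2+\tilde X_j^2\big)^{1/2}\Big]=-\sigma^{-2}\,\E_t[g(W)S],
\]
where we used the swaps again. The Cauchy--Schwarz inequality now gives \eqref{stein}.

Next take for $f$ the bounded solution of $f'-wf=h-\E h(Y)$. We use the standard bounds in \cite[Lemmas 2.3 and 2.4]{CGS}. If $h$ is $1$-Lipschitz, then $|f'|\le1$ and $|f''|\le2$, and we take $g(w)=2w$. If $h=1_{(-\infty,x]}$, then $|f'|\le1$, and $wf(w)$ is nondecreasing and bounded by $1$ in absolute value. We then take $g(w)=wf(w)+1_{\{w>x\}}$. In both cases the right side of \eqref{stein} is at most $3\epsilon_F$. \qed

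\section{Deterministic estimates}\label{S3}

For a vector field $g\in L^2(D_L)$, define $Kg=\nabla v$, where $v$ has mean zero and
\[
\ip{\nabla h}{a\nabla v}+\beta\ip hv=\ip{\nabla h}{g}\qquad\text{for all }h\in H^1(D_L).
\]
The operator $K$ is self-adjoint and $\|K\|\le1/a_*$. Its kernel is the mixed second derivative of the periodic Green's function. Set
\[
\kappa_{jk}=\kappa_{kj}=\|1_jK1_k\|+1_{\{|j-k|<2\tau\}}\le C .
\]
The next three lemmas hold for every symmetric $a$ satisfying (H1), uniformly in $L$ and $\beta$.

\begin{lem}\label{Lres}
Let $a'=a+b$ also satisfy (H1), and let primes denote the corresponding objects. Then
\[
K'-K=-KbK'=-K'bK,\qquad \xi'-\xi=-Kb\xi'=-K'b\xi,
\]
\[
F'-F=\ip{\xi'}{b\xi}=\ip{\xi}{(b-bK'b)\xi}.
\]
\end{lem}

\begin{lem}\label{Lmey}
There is $p=p(d,a^*/a_*)\in(2,8/3]$ such that $\sum_j\|1_jKg\|^p\le C\sum_j\|1_jg\|^p$.
\end{lem}

\begin{lem}\label{LHS}
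For every $k$, $\ \sum_j\kappa_{jk}^2\le C$.
\end{lem}

Lemma \ref{Lmey} is a variant of Meyers' estimate \cite{M}. Lemma \ref{LHS} is close in spirit to the deterministic bounds of Conlon, Giunti and Otto \cite{CGO}.

\pf{Lemma \ref{Lres}} The first line follows by subtracting the weak formulations. Testing both corrector equations with $\phi'-\phi$ gives $F=\ip{\xi'}{a\xi}+\beta\ip{\phi'}{\phi}$ and $F'=\ip{\xi'}{a'\xi}+\beta\ip{\phi'}{\phi}$, whence the second line. \qed

\pf{Lemma \ref{Lmey}} Let $\mathcal L^p$ be the space with norm $(\sum_j\|g\|_{L^2(Q_j)}^p)^{1/p}$. It suffices to bound $K$ on $\mathcal L^p$. Let $K_0$ be the operator for the constant coefficient $a^*I$. Then $a^*K_0$ has symbol $\mathsf m(\omega)=\omega\otimes\omega/(|\omega|^2+\beta/a^*)$, so its norm on $\mathcal L^2$ is at most $1$.

We claim that $a^*K_0$ is bounded on $\mathcal L^4$, uniformly in $L$ and $\beta$. Split $\mathsf m=\mathsf m\vartheta+\mathsf m(1-\vartheta)$, with $\vartheta\in C_c^\infty$ equal to $1$ near the origin. The multiplier $\vartheta$ maps $\mathcal L^4$ to $L^4$. The multiplier $\mathsf m$ is bounded on $L^4$ by the periodic Mikhlin theorem, and $L^4\subset\mathcal L^4$. The remaining part $\mathsf m(1-\vartheta)$ is bounded on $L^2$, and its kernel is $O(|x|^{-d-1})$ for $|x|\ge1$. It is therefore bounded on every $\mathcal L^p$. This proves the claim.

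By interpolation, the norm of $a^*K_0$ on $\mathcal L^p$ is less than $(1-a_*/a^*)^{-1}$ for $p>2$ close to $2$. The identity $K=K_0+K_0(a^*I-a)K$ can then be solved by a Neumann series in $\mathcal L^p$. \qed

\pf{Lemma \ref{LHS}} For $0\le i\le d$, let $P_i$ be the open cube with center $k$ and half-side $\lceil\tau\rceil+i$. We may assume that $P_d$ embeds in the torus, since otherwise the sum has a bounded number of terms. Let $A$ be the restriction of $1_kK$ to fields $g$ that vanish on $P_d$. For such $g$, the potential $v$ solves the homogeneous equation in $P_d$.

Divide $P_d$ into cubes of side $1/N$. The fields $g$ for which $v$ has mean zero on each of these cubes form a subspace of codimension at most $CN^d$. On this subspace, the inequalities of Caccioppoli and Poincar\'e give
\[
\|\nabla v\|_{L^2(P_i)}\le C\|v\|_{L^2(P_{i+1})}\le CN^{-1}\|\nabla v\|_{L^2(P_{i+1})},\qquad 0\le i<d .
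\]
Hence $\|Ag\|\le CN^{-d}\|g\|$ there. By the min--max principle, the $i$-th singular value of $A$ is at most $C/i$, so the Hilbert--Schmidt norm of $A$ is bounded. The balls $B(j)$ have bounded overlap, and therefore
\[
\sum_{j:\,B(j)\cap P_d=\emptyset}\|1_kK1_j\|^2\le\sum_{j:\,B(j)\cap P_d=\emptyset}\|A1_j\|_{\rm HS}^2\le C\|A\|_{\rm HS}^2\le C .
\]
Only boundedly many $j$ remain. \qed

\section{Application to the flux}\label{S4}

Fix $p$ as in Lemma \ref{Lmey}, and define $q\ge8$ by $1/p+1/q=1/2$. Let $\delta\le a^*$ be an upper bound for $|a(x,z)-a(x,z')|$. We keep track of $\delta$ for use in Section \ref{S7}.

\subsection*{First and second differences}

Fix configurations $z,u,w$. Let $b_j$ be the change of $a(\cdot,z)$ caused by $z_j\leftarrow u_j$, and $c_k$ the change caused by $z_k\leftarrow w_k$. Superscripts $j$ and $k$ indicate these replacements, and quantities without superscripts are evaluated at $z$. If $|j-k|\ge2\tau$, then $B(j)$ and $B(k)$ are disjoint, so by (H2) the two changes simply add.

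By Lemma \ref{Lres},
\begin{equation}\label{first}
D_jF(z,u)=\ip\xi{\Theta_j\xi},\qquad \Theta_j=b_j-b_jK^jb_j,\qquad |D_jF(z,u)|\le C\delta\Phi_j^2 .
\end{equation}
Here $\Theta_j=1_j\Theta_j1_j$ is self-adjoint and $\|\Theta_j\|\le C\delta$. Similarly,
\begin{equation}\label{dxi}
\xi^k-\xi=-Kg_k,\qquad g_k:=c_k\xi^k=(c_k-c_kK^kc_k)\xi,\qquad \|g_k\|\le C\delta\Phi_k .
\end{equation}
Define
\[
H_{jk}=D_jF(z^{k\leftarrow w_k},u)-D_jF(z,u)\quad\text{if }|j-k|\ge2\tau,\qquad H_{jk}=0\quad\text{otherwise}.
\]

\begin{lem}\label{Lkey}
For all $z,u,w$ and every real sequence $h=(h_j)$,
\begin{equation}\label{key}
\Big[\sum_jh_jH_{j\,\cdot}\Big]_2\le C\delta^2[\Phi]_q^2[h]_4,\qquad
\Big[\sum_jH_{j\,\cdot}^2\Big]_2\le C\delta^4[\Phi]_8^4 .
\end{equation}
\end{lem}

\pf{Lemma \ref{Lkey}} We first show that, for all $j$ and $k$,
\begin{equation}\label{split}
H_{jk}=-2\ip{g_k}{K\Theta_j\xi}+E_{jk},\qquad |E_{jk}|\le C\delta^2\kappa_{jk}^2(\Phi_j^2+\Phi_k^2).
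\end{equation}
If $|j-k|<2\tau$, this holds because $H_{jk}=0$ and $\kappa_{jk}\ge1$. Otherwise put $\Theta_j^k=b_j-b_jK^{jk}b_j$. Then $H_{jk}=\ip{\xi^k}{\Theta_j^k\xi^k}-\ip\xi{\Theta_j\xi}$, so by \eqref{dxi}
\[
E_{jk}=\ip{Kg_k}{\Theta_jKg_k}+\ip{\xi^k}{(\Theta_j^k-\Theta_j)\xi^k}.
\]
The first term is at most $C\delta^3\kappa_{jk}^2\Phi_k^2$ in absolute value. For the second, Lemma \ref{Lres} gives
\[
\Theta_j^k-\Theta_j=b_jK^j(c_k-c_kK^{jk}c_k)K^jb_j,\qquad 1_kK^j1_j=1_kK1_j\,(I-b_jK^j1_j).
\]
Hence $\|\Theta_j^k-\Theta_j\|\le C\delta^3\kappa_{jk}^2$. Since $\|1_j\xi^k\|\le\Phi_j+C\Phi_k$, we obtain \eqref{split}.

Now let $g=\sum_jh_j\Theta_j\xi$. This field does not depend on $k$. The leading terms in \eqref{split}, weighted by $h_j$, add up to $-2\ip{g_k}{Kg}$. By H\"older's inequality and Lemma \ref{Lmey},
\[
\big[\ip{g_\cdot}{Kg}\big]_2\le C\delta[\Phi]_q\big[\|1_\cdot Kg\|\big]_p\le C\delta^2[\Phi]_q[h\Phi]_p\le C\delta^2[\Phi]_q^2[h]_4 .
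\]
The last step uses $1/4+1/q\le3/8\le1/p$. For the remainders we apply the Cauchy--Schwarz inequality twice with the weights $\kappa_{jk}^2$, whose row and column sums are bounded by Lemma \ref{LHS}:
\[
\sum_k\Big(\sum_j|h_jE_{jk}|\Big)^2\le C\delta^4\sum_{j,k}\kappa_{jk}^2h_j^2(\Phi_j^4+\Phi_k^4)\le C\delta^4n\,[h]_4^2[\Phi]_8^4 .
\]
This proves the first bound in \eqref{key}.

Finally, \eqref{split} implies $|H_{jk}|\le C\delta^2\kappa_{jk}(\Phi_j^2+\Phi_k^2)$. Therefore
\[
\sum_k\Big(\sum_jH_{jk}^2\Big)^2\le C\delta^8\sum_{j,k}\kappa_{jk}^2(\Phi_j^8+\Phi_k^8)\le C\delta^8n[\Phi]_8^8 ,
\]
which is the second bound. \qed

\subsection*{Proof of Theorem \ref{T1}}

Both $T$ and $S$ have the form $\sum_j\Psi(X_j,\tilde X_j)$, where $\Psi(x,y)$ is $xy/2$ or $x(x^2+y^2)^{1/2}$. Each $\Psi$ is homogeneous of degree two and smooth away from the origin, so $\nabla\Psi$ is Lipschitz and vanishes at the origin.

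We apply the Efron--Stein inequality under $\Pm_t$ to the independent triples $V_k$. Let $(\hat Z,\hat Z',\hat Z'')$ be an independent copy of $(Z,Z',\tilde Z)$, and let $\Delta_k$ denote the effect of substituting its $k$-th triple for $V_k$. Write
\[
\Delta_k\sum_j\Psi(X_j,\tilde X_j)=N_k+R_k,
\]
where $N_k$ collects the terms with $|j-k|<2\tau$. By \eqref{first} and (H3),
\[
\|N_k\|_2\le C\max_j\|\Psi(X_j,\tilde X_j)\|_2\le C\delta^2\|\Phi_0\|_8^4 .
\]

For $|j-k|\ge2\tau$ we have $\Delta_kX_j=H^1_{jk}$ and $\Delta_k\tilde X_j=H^2_{jk}-H^3_{jk}$. Here $H^1,H^2,H^3$ are the arrays of Lemma \ref{Lkey} with $(z,u,w)$ equal to $(Z,Z',\hat Z)$, $(\tilde Z,Z',\hat Z'')$ and $(\tilde Z,Z,\hat Z'')$. Put $(h^1_j,h^2_j)=\nabla\Psi(X_j,\tilde X_j)$ and $h^3=-h^2$. Taylor's formula gives
\[
|R_k|\le\sum_{i=1}^3\Big(\Big|\sum_jh^i_jH^i_{jk}\Big|+C\sum_j(H^i_{jk})^2\Big).
\]
By \eqref{first}, $|h_j^i|\le C\delta(\Phi_j(Z)^2+\Phi_j(\tilde Z)^2)$. Lemma \ref{Lkey} holds for every realization, so
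\[
[R]_2\le C\delta^3\big([\Phi(Z)]_q+[\Phi(\tilde Z)]_q\big)^4 .
\]
Jensen's inequality and (H3) give $\E[\Phi]_q^8\le\|\Phi_0\|_q^8$, and hence
\begin{equation}\label{far}
\sum_k\E_tR_k^2\le Cn\,\delta^6\|\Phi_0\|_q^8 .
\end{equation}
Consequently
\begin{equation}\label{varT}
\Var_tT+\Var_tS\le Cn\,\delta^4\|\Phi_0\|_q^8\qquad\text{for all }t\in[0,1].
\end{equation}
Since $\Var F=n^2\sigma_{L,\beta}^2$, Lemma \ref{Lstein} yields \eqref{main1}. \qed

\section{Convergence of the mean and the variance}\label{S5}

From now on we fix a local ensemble. We compare the periods $L\ge8\tau$ and $M=mL$, where $m\in\mathbb N$, by releasing the periodicity constraint one site at a time. This is a discrete counterpart of the Gaussian interpolation in \cite{CJOX}.

We work on $D_M$, and write $k\equiv l$ if $k,l\in\T_M$ are congruent modulo $L$. A random configuration on $\T_M$ is \emph{admissible} if every family of pairwise incongruent coordinates is i.i.d.\ with law $\pi$. Let $\omega_{jk}=(1+|j-k|)^{-d}$. In the following lemmas, constants may also depend on $m$ and on the order $r<\infty$ of the moment.

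\begin{lem}\label{Lgreen}
For every admissible configuration, $\|\Phi_j\|_r\le C$ and $\|\kappa_{jk}\|_r\le C\omega_{jk}$.
\end{lem}

The proof is postponed to Section \ref{S8}. In the rest of this section, $\Delta_i$ denotes the change caused by replacing the $i$-th coordinate by some other random value. We call an iterated difference admissible if all the configurations that occur in it are admissible.

\begin{lem}\label{Ltree}
Let $i,j,k$ be at mutual distances at least $2\tau$. Admissible differences of $F=F_M$ satisfy
\[
\|\Delta_iF\|_r\le C,\qquad\|\Delta_j\Delta_iF\|_r\le C\omega_{ij},\qquad
\|\Delta_k\Delta_j\Delta_iF\|_r\le C(\omega_{ij}\omega_{ik}+\omega_{ij}\omega_{jk}+\omega_{ik}\omega_{jk}).
\]
\end{lem}

\begin{lem}\label{Luntie}
Let $U=(U_k)_{k\in\T_M}$ be i.i.d.\ with values in any space. Let $U^{\rm per}$ be $L$-periodic, with i.i.d.\ values of the same law on one period. For bounded $G$,
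\[
|\E G(U^{\rm per})-\E G(U)|\le\sum_{k\equiv l,\ k\ne l}\ \sup\E|\Delta_k\Delta_lG|,
\]
where the supremum is over differences that are admissible for the law of $U_0$.
\end{lem}

\pf{Lemma \ref{Ltree}} Let $b_i,b_j,b_k$ be the changes in $a$, and use superscripts as in Section \ref{S4}. By Lemma \ref{Lres}, $\Delta_iF=\ip{\xi^i}{b_i\xi}$ and
\[
\Delta_j\Delta_iF=-\ip{b_i\xi^j}{K^ib_j\xi^{ij}}-\ip{b_i\xi^i}{Kb_j\xi^j}.
\]
The first two bounds follow from Lemma \ref{Lgreen} and H\"older's inequality.

For the third, apply $\Delta_k$ to each of the two terms by the discrete product rule. For any of the configurations involved, $\Delta_k\xi=-Kb_k\xi^k$ and $\Delta_kK=-Kb_kK^k$. If $\Delta_k$ falls on the field in $B(i)$, we obtain the factor $\kappa_{ik}\kappa_{ij}$. If it falls on the field in $B(j)$, we obtain $\kappa_{ij}\kappa_{jk}$. If it falls on the operator, we obtain $\kappa_{ik}\kappa_{kj}$. In each case there are two further factors $\Phi$, and every factor is evaluated at an admissible configuration. Lemma \ref{Lgreen} and H\"older's inequality complete the proof. \qed

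\pf{Lemma \ref{Luntie}} We pass from $U^{\rm per}$ to $U$ by giving the sites fresh independent values one after another. Consider the step at a site $k$, which shares its value $u$ with a set $\Lambda$ of congruent sites and receives a fresh value $u'$. Write $G(x,y)$ for the value of $G$ when $k$ carries $x$ and all of $\Lambda$ carries $y$. Since $u$ and $u'$ are exchangeable and independent of the other values,
\[
\E[G(u,u)-G(u',u)]=\tfrac12\E\big[G(u',u')-G(u,u')-G(u',u)+G(u,u)\big].
\]
Change the second argument one site $l\in\Lambda$ at a time. The bracket becomes $\sum_{l\in\Lambda}\Delta_k\Delta_lG$. These differences are admissible, because distinct congruence classes remain independent and all marginals are unchanged. Summing over the steps proves the lemma. \qed

\subsection*{Proof of Theorem \ref{T2}}

{\it The mean.} If $z$ is $L$-periodic, then $F_M(z)=m^dF_L(z)$. There are at most $C_mL^d$ pairs of congruent sites, and distinct congruent sites are at distance at least $L$. Lemmas \ref{Ltree} and \ref{Luntie} give $|m^d\E F_L-\E F_M|\le C_m$, that is,
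\begin{equation}\label{cmean}
|m_{L,\beta}-m_{M,\beta}|\le C_mL^{-d}.
\end{equation}

{\it The variance.} Let $s_L^2=L^d\sigma_{L,\beta}^2$, and let $X_0^L,\tilde X_0^L$ be the variables of Section \ref{S2} for $F_L$. By Lemma \ref{Lcov} and shift invariance,
\[
s_L^2=\frac12\int_0^1\E_t[X_0^L\tilde X_0^L]\,dt .
\]
Fix $t$, and extend the triples on $\T_L$ to an $L$-periodic family $V^{\rm per}$ on $\T_M$. Let $(z,u)$ be any of the pairs $(Z,Z')$, $(\tilde Z,Z')$, $(\tilde Z,Z)$. Then $m^dD_0F_L(z,u)$ is the change in $F_M$ when all $m^d$ sites $l\equiv0$ are changed. Change them one at a time. By Lemma \ref{Ltree}, each increment differs from $D_lF_M(z,u)=D_0F_M(z,u)$ by at most $C_mL^{-d}$ in $L^2(\Pm_t)$. Hence, with $G=X_0^M\tilde X_0^M$,
\[
\big|\E_t[X_0^L\tilde X_0^L]-\E_tG(V^{\rm per})\big|\le C_mL^{-d}.
\]

We now apply Lemma \ref{Luntie} to $G$ and the triples $V_k$. Both factors of $G$ are first differences of $F_M$ at the site $0$, taken between admissible configurations. Label each pair $k\equiv l$ so that $|l|\ge|k|$. Then $|l|\ge L/2$ and $|k-l|\ge L$.

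If $|k|<2\tau$, we regard $\Delta_k\Delta_lG$ as a difference of two terms $\Delta_lG$. Each is $O(L^{-d})$ in $L^1$ by Lemma \ref{Ltree}. If $|k|\ge2\tau$, the product rule and Lemma \ref{Ltree} give
\[
\E_t|\Delta_k\Delta_lG|\le C_m(\omega_{0k}\omega_{0l}+\omega_{0k}\omega_{kl}+\omega_{0l}\omega_{kl})\le C_m\,\omega_{0k}L^{-d}.
\]
Summing over the pairs and integrating in $t$, we obtain
\begin{equation}\label{cvar}
|s_L^2-s_M^2|\le C_mL^{-d}\log L .
\end{equation}

{\it The limits.} By \eqref{cvar} with $m=2$, the limit $\ell(L)=\lim_{i\to\infty}s^2_{2^iL}$ exists, and $|s_L^2-\ell(L)|\le CL^{-d}\log L$. By \eqref{cvar} with general $m$, we have $\ell(mL)=\ell(L)$. Hence $\ell(L)=\ell(LL')=\ell(L')$ for all $L,L'$, and we call this common value $s_\beta^2$. Note that $s_\beta\le C$. The same argument applied to \eqref{cmean} defines $\bar\Gamma_\beta$. This proves \eqref{meanvar} for $L\ge8\tau$, and smaller $L$ are covered by enlarging $C$.

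{\it The normal approximation.} Let $s=s_\beta>0$ and let $W$ be the normalized flux (set $W=0$ if $s_L=0$). The variable in \eqref{main2} is
\begin{equation}\label{Wstar}
W^*=\rho W+\mu,\qquad \rho=s_L/s,\qquad \mu=L^{d/2}(m_{L,\beta}-\bar\Gamma_\beta)/s .
\end{equation}
By \eqref{meanvar}, $|\rho-1|+|\mu|\le\theta:=C_1s^{-2}L^{-d/2}$ for a suitable constant $C_1$. If $\theta>1/2$, the left side of \eqref{main2} is at most $3+\theta\le7\theta$. If $\theta\le1/2$, then $s_L\ge s/2$. Moreover $\|\Phi_0\|_q\le C$, by Lemma \ref{Lgreen} with $m=1$ or, for $L<8\tau$, by the energy bound. Theorem \ref{T1} then gives $(d_W+d_K)(W^*,\rho Y+\mu)\le C\theta$. Finally $(d_W+d_K)(\rho Y+\mu,Y)\le C\theta$. \qed

\section{Non-degeneracy of the variance}\label{S6}

One implication in Theorem \ref{T3} is clear. For the other, suppose that $\Pm(\Gamma_{L,\beta}\ne\bar\Gamma_\beta)>0$ for some $L\ge3\tau$, which is fixed throughout this section. Almost surely, $a$ belongs to the support of its law in the separable space $L^1(D_L)$. We can therefore choose a realization $b$ in this support whose flux $\gamma$ differs from $\bar\Gamma_\beta$. Let $\psi$ solve \eqref{pde} with coefficient $b$, and put $\zeta=\nabla\psi+e_1$ and $J_b=b\zeta$. Extend these fields periodically to $\R^d$.

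We will show that a large patch of the pattern $b$ occurs with positive probability, and that it shifts the expected energy if its shape is well chosen. For a bounded open set $O\subset\R^d$ and i.i.d.\ variables $(Z_k)_{k\in\Z^d}$, define
\[
\mathcal A(O)=\Big\{\int_O|(\alpha(x,Z)-b)\zeta|^2\,dx\le1\Big\}.
\]
This event depends only on the sites within distance $\tau$ of $O$, so it also makes sense on $\T_M$ for large $M$.

\begin{lem}\label{Lpat}
For every $O$, $\ \Pm(\mathcal A(O))>0$.
\end{lem}

\begin{lem}\label{Lshift}
There is an $O$ such that $|\E[F_M\mid\mathcal A(O)]-\E F_M|\ge1$ for infinitely many $M$.
\end{lem}

\pf{Lemma \ref{Lpat}} We use the convexity argument of Erd\H os \cite{Er} for complete multipartite hypergraphs. Given $\eta>0$, let $\mathcal G$ be the set of $z\in\mathcal Z^{\T_L}$ such that $\int_{D_L}|(a(x,z)-b)\zeta|^2\le\eta$. By dominated convergence and the choice of $b$, the set $\mathcal G$ has probability $p_0>0$.

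Take a lattice cube that contains all sites within distance $2\tau$ of $O$ and has exactly $N$ sites in each class modulo $L$. A \emph{transversal} is a choice of one of these sites from each class. The values of $Z$ on a transversal form an element of $\mathcal Z^{\T_L}$.

Suppose that one of the independent variables defining an event is replaced by $N$ independent copies, and that the event is required to hold for each copy. By Jensen's inequality, the new probability is at least the $N$-th power of the old one. We do this once for each of the $n$ classes. It follows that, with probability at least $p_0^{N^n}$, every transversal gives an element of $\mathcal G$.

The sites that influence a cube $Q_j$ meeting $O$ have mutual distances less than $2\tau+\sqrt d<L$, so they belong to a common transversal. On the event just described, therefore, $\int_{Q_j}|(\alpha(x,Z)-b)\zeta|^2\le\eta$ for all such cubes. It remains to take $\eta$ small. \qed

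\pf{Lemma \ref{Lshift}} Let $a,\phi,\xi$ and $J=a\xi$ be the random fields on $D_M$. Restrict $M$ to a sequence along which the bounded vectors $\E\fint_{D_M}J$ converge, and put
\[
\nu=\fint_{D_L}J_b-\lim_M\E\fint_{D_M}J .
\]
Fix a small $\eta>0$. In this proof, $C$ is independent of $\eta$. The notation $o(R^d)$ refers to $R\to\infty$ with all other choices fixed, uniformly over $M\ge R^2$ in our sequence.

{\it Step 1: the shape of the patch.} We take a thin slab parallel to $\nu$. Choose orthonormal coordinates $y$ with $\nu$ along the first axis, and let $U=(0,1)^{d-1}\times(0,\varepsilon)$. Take $\theta\in C_c^\infty((0,1)^{d-1})$ with $\|1-\theta\|_{L^2}^2\le\eta$. Let $\varrho(y_d)$ be the piecewise linear function supported in $[0,1+\varepsilon]$ that rises with slope $1$ on $[0,\varepsilon]$ and falls with slope $-\varepsilon$ afterwards. The field
\[
P=|\nu|\,(\theta\varrho',0,\dots,0,-\varrho\,\partial_1\theta)
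\]
is compactly supported and divergence free. It satisfies $\int|P-1_U\nu|^2\le C\eta\varepsilon+C_\theta\varepsilon^2$. We fix $\varepsilon$ so small that this is at most $C\eta|U|$.

Next choose a box $U'\Subset U$ with $|U\setminus U'|\le\eta|U|$, and $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$. Then
\begin{equation}\label{slab}
\int_{\R^d}|P-\chi\nu|^2\le C\eta|U| .
\end{equation}
Put $O=RU$ and $\chi_R=\chi(\cdot/R)$. Let $O^+$ be the $2\tau$-neighborhood of $O$, and let $\Sigma=O^+\setminus RU'$.

{\it Step 2: an approximate minimizer.} Let $Z^\circ$ be obtained from $Z$ by replacing the variables within distance $\tau$ of $O$ by an independent sample conditioned on $\mathcal A(O)$. Then $\E F_M(Z^\circ)=\E[F_M\mid\mathcal A(O)]$, and the coefficient $a^\circ=a(\cdot,Z^\circ)$ agrees with $a$ outside $O^+$. Define
\[
v=\phi+\chi_Rw,\qquad w=\psi-\phi+c,
\]
where $c=0$ if $\beta>0$, and $c$ is chosen so that $\int_Ow=0$ if $\beta=0$. Set
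\[
\mathcal N=\int_\Sigma\big(|\xi|^2+|\zeta|^2+\beta\phi^2+\beta\psi^2\big)+\int w^2|\nabla\chi_R|^2 .
\]
We have $\nabla v+e_1=(1-\chi_R)\xi+\chi_R\zeta+w\nabla\chi_R$. Considering separately $RU'$, $\Sigma$ and the complement of $O^+$, and using the definition of $\mathcal A(O)$, we find
\begin{equation}\label{energy}
\mathcal E_{a^\circ}(v)-F_M(Z)=\int_O(\zeta\cdot b\zeta+\beta\psi^2)-\int_O(\xi\cdot a\xi+\beta\phi^2)+O\big(\mathcal N+\|\zeta\|_{L^2(O)}\big).
\end{equation}
In the same way,
\[
a^\circ(\nabla v+e_1)=J+\chi_R(J_b-J)+r,\qquad\|r\|^2\le C(1+\mathcal N).
\]
Test the equation for $\phi$ with $h\in H^1(D_M)$, and the equations for $\psi$ and $\phi$ with $\chi_Rh$. This gives
\[
\int\nabla h\cdot a^\circ(\nabla v+e_1)+\beta hv=\int\nabla h\cdot r-\int h\,\nabla\chi_R\cdot(J_b-J).
\]
The excess energy of $v$ is the squared dual norm of this functional. Hence
\begin{equation}\label{excess}
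0\le\mathcal E_{a^\circ}(v)-F_M(Z^\circ)\le C(1+\mathcal N+\mathcal M^2),
\end{equation}
where $\mathcal M$ is the supremum of $|\int h\nabla\chi_R\cdot(J_b-J)|$ over all $h$ with $\|\nabla h\|^2+\beta\|h\|^2\le1$.

{\it Step 3: the error terms.} We claim that
\begin{equation}\label{errors}
\E\mathcal N+\E\mathcal M^2\le C\eta|U|R^d+o(R^d).
\end{equation}
The expected energy of $\phi$ in each unit cube is $m_{M,\beta}\le a^*$, and $\psi$ is periodic. So the integral over $\Sigma$ satisfies this bound. If $\beta>0$, the other two terms have expectation $O(R^{d-2})$, because $|\nabla\chi_R|=O(1/R)$ and the $L^2$ norms of $w$ and $h$ are controlled by their energies.

Let $\beta=0$, and consider the fields $G_R(x)=(\nabla w,\ J_b-J-\nu)(Rx)$ on $U$. Their second moments in $L^2(U)$ are bounded. We first check that
\begin{equation}\label{weak}
\E\Big|\int_Uf\cdot G_R\Big|^2\to0\qquad\text{for every }f\in L^2(U).
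\end{equation}
By density we may take $f\in C_c^\infty(U)$. The expectation of the integral tends to zero, since $\E G_R$ is a rescaled periodic field whose mean tends to zero. By \eqref{dxi}, resampling $Z_k$ changes $\xi$ and $J$ by at most $C\kappa_{jk}\Phi_k$ in $L^2(Q_j)$. The Efron--Stein inequality and Lemma \ref{Lgreen}, with $m=1$ and period $M$, then bound the variance by
\[
C_f\sum_k\Big(R^{-d}\sum_{j:\,Q_j\cap O\ne\emptyset}\omega_{jk}\Big)^2=O(R^{-d/2}).
\]
Here we used Young's inequality $\ell^{4/3}*\ell^{4/3}\subset\ell^2$. This proves \eqref{weak}.

Approximating by operators of finite rank, we deduce that $\E\|\mathcal CG_R\|^2\to0$ for every compact operator $\mathcal C$ from $L^2(U)$ to a Hilbert space. By Rellich's theorem, two such operators are the map that sends a gradient to its mean-zero potential in $L^2(U)$, and the map that sends $G$ to the functional $h\mapsto\int_Uh\nabla\chi\cdot G$ on mean-zero functions in $H^1(U)$. Scaling back, we obtain
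\[
\E\int_Ow^2=o(R^{d+2}),\qquad \E\sup_{\|\nabla h\|\le1}\Big|\int h\,\nabla\chi_R\cdot(J_b-J-\nu)\Big|^2=o(R^d).
\]
In the second estimate we may subtract from $h$ its mean over $O$, because $J_b-J-\nu$ is divergence free. Finally, by \eqref{slab},
\[
\Big|\int h\,\nabla\chi_R\cdot\nu\Big|^2=\Big|\int\nabla h\cdot\big(P(\cdot/R)-\chi_R\nu\big)\Big|^2\le C\eta|U|R^d\|\nabla h\|^2 .
\]
This proves \eqref{errors}.

{\it Step 4: conclusion.} The two integrals in \eqref{energy} have expectations $\gamma|U|R^d+o(R^d)$ and $\bar\Gamma_\beta|U|R^d+o(R^d)$. With \eqref{excess} and \eqref{errors}, this gives
\[
\big|\E F_M(Z^\circ)-\E F_M(Z)-(\gamma-\bar\Gamma_\beta)|U|R^d\big|\le C\eta|U|R^d+o(R^d).
\]
Choose $\eta$ with $C\eta\le|\gamma-\bar\Gamma_\beta|/2$, and then choose $R$ large. \qed

\pf{Theorem \ref{T3}} Let $\mathcal A=\mathcal A(O)$, with $O$ as in Lemma \ref{Lshift}. For large $M$ there are at least $c_OM^d$ translates of $\mathcal A$ that depend on disjoint sets of sites, with $c_O>0$. For infinitely many $M$, the indicator of each translate has covariance at least $\Pm(\mathcal A)$ with $F_M$ in absolute value. Bessel's inequality gives $\Var F_M\ge c_O\Pm(\mathcal A)M^d$ for these $M$. By Lemma \ref{Lpat} and \eqref{meanvar}, $s_\beta>0$. \qed

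\pf{Corollary \ref{C}} The first statement follows from \eqref{main2} if $s_\beta>0$, and from Theorem \ref{T3} otherwise. In both examples there are numbers $a_1<a_2$ such that the events $\{a\le a_1I\text{ on }D_L\}$ and $\{a\ge a_2I\text{ on }D_L\}$ have positive probability. So the flux is not constant, and $s_\beta>0$ for each $\beta$.

For a fixed realization, $\Gamma_{L,\beta}$ is an infimum of nondecreasing affine functions of $\beta$, and hence is continuous on $[0,\infty)$. As $\beta\to\infty$ we have $\nabla\phi\rightharpoonup0$, so $\Gamma_{L,\beta}\to\fint a_{11}$. Since \eqref{meanvar} is uniform in $\beta$, the function $s_\beta$ extends continuously to $[0,\infty]$. At $\beta=\infty$ we have $s_\infty^2\ge\Var\E[\int_{D_L}a_{11}\mid Z_0]$ for large $L$. The right side does not depend on $L$ and is positive in both examples. The result follows by compactness. \qed

\section{Optimality of the rate, and the lattice model}\label{S7}

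\subsection*{Proof of Theorem \ref{T4}}

{\it From the third moment to the distances.} Assume \eqref{skew}. Then the flux is not constant for large $L$, so $s_\beta>0$ by Theorem \ref{T3}. Put $\epsilon=L^{-d/2}$. For large $L$ the normalized flux satisfies $|\E W^3|\ge c\epsilon$, and \eqref{varT} gives $\epsilon_F\le C'\epsilon$, where $C'$ depends on $s_\beta$.

Let $f(w)=w^2-1$, so that $f'-wf=3w-w^3$. Take $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and for $N\ge1$ set
\[
f_N=f\,\vartheta(\cdot/N),\qquad h_N=f_N'-wf_N\in C_c^\infty(\R).
\]
Then $\E h_N(Y)=0$. The function $f-f_N$ vanishes on $[-N,N]$, and its second derivative is bounded uniformly in $N$. We apply \eqref{stein} to it, with $g(w)=C\operatorname{sgn}(w)(|w|-N)_+$, and obtain
\[
|\E W^3+\E h_N(W)|\le CC'\epsilon\,\|(|W|-N)_+\|_2 .
\]
Since $W\to Y$ in law and $\E W^2=1$, the last norm converges to $\|(|Y|-N)_+\|_2$. So for each large fixed $N$ we have $|\E h_N(W)|\ge c\epsilon/2$ when $L$ is large.

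For the variable $W^*$ in \eqref{Wstar}, the estimates \eqref{meanvar} give $\rho-1=o(\epsilon)$ and $|\mu|\le C'\epsilon$. Hence
\[
\E h_N(W^*)=\E h_N(W)+\mu\,\E h_N'(Y)+o(\epsilon).
\]
As $N\to\infty$, $\E h_N'(Y)\to\E[3-3Y^2]=0$. So we can fix $N$ such that also $|\E h_N(W^*)|\ge c\epsilon/4$ for large $L$. The four lower bounds now follow, because for any random variable $X$
\[
|\E h_N(X)-\E h_N(Y)|\le\min\big(\|h_N'\|_{L^\infty}\,d_W(X,Y),\ \|h_N'\|_{L^1}\,d_K(X,Y)\big).
\]

{\it The checkerboard.} Apply Lemma \ref{Lcov} with $G=(F-\E F)^2$. Then $D_jG=2(F-\E F)X_j+X_j^2$, and $\E_t[X_j^2\tilde X_j]=0$ by the swap at $j$. Therefore
\begin{equation}\label{third}
\E(F-\E F)^3=2\int_0^1\Cov_t(F,T)\,dt .
\end{equation}
Take $a_*=1$ and $a^*=2$. We compare $F$ with the linear function $F^0=\delta\sum_kZ_k$, for which $X_j^0=\tilde X_j^0=\delta(Z_j'-Z_j)$. Let $T^0$ be the corresponding sum. All terms $o(\cdot)$ below refer to $\delta\to0$, uniformly in $L$, $\beta$ and $t$.

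Since $\nabla\phi=-K(a-I)e_1$, stationarity gives $\E\|\nabla\phi\|_{L^2(Q_j)}^2\le\delta^2$. All moments of $\|\nabla\phi\|_{L^2(Q_j)}$ are bounded by Lemma \ref{Lgreen}, so by interpolation each of them is $o(1)$. By \eqref{first},
\[
X_j-X_j^0=X_j^0\int_{Q_j}(|\xi|^2-1)+O(\delta^2\Phi_j^2).
\]
Hence $\|\tilde X_j-X_j^0\|_4=\|X_j-X_j^0\|_4=o(\delta)$. The Efron--Stein inequality now gives $\Var(F-F^0)=n\,o(\delta^2)$.

We also apply that inequality to $T-T^0$, as in Section \ref{S4}. The terms with $|j-k|<2\tau$ are $o(\delta^2)$ in $L^2$. The other terms come from $T$ alone and are bounded by \eqref{far}. So $\Var_t(T-T^0)=n\,o(\delta^4)$. Moreover $\Var F^0\le n\delta^2$ and $\Var_tT^0\le n\delta^4$. Comparing \eqref{third} for $F$ and for $F^0$, we conclude that
\[
\E(F-\E F)^3=n\delta^3\big(\E(Z_0-\E Z_0)^3+o(1)\big).
\]
This implies \eqref{skew} for small $\delta$. \qed

\subsection*{The lattice model}

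Let the edges of $\T_L$ carry i.i.d.\ conductances with a non-constant law on $[a_*,a^*]$. Let $A_L$ be the effective conductance in a unit direction $e$, and $A_{\rm hom}$ its limit, as in \cite{GN}.

\begin{theo}\label{T5}
There are $s>0$ and $C'<\infty$ such that, for all $L\ge2$,
\[
(d_W+d_K)\big(L^{d/2}(A_L-A_{\rm hom})/s,\,Y\big)\le C'L^{-d/2}.
\]
The estimates \eqref{meanvar} hold for $A_L$. For conductances $1+\delta Z$ with $Z$ and $\delta$ as in Theorem \ref{T4}, both distances are at least $cL^{-d/2}$ for large $L$.
\end{theo}

\pf{Theorem \ref{T5}} Let $Z_k$ be the vector of conductances of the edges $(k,k+e_i)$, and let $a(k)=\operatorname{diag}(Z_k)$. Read $\nabla$ as the forward difference, integrals as sums, and $Q_k$ as $\{k\}$. Take $\beta=0$ and replace $e_1$ by $e$.

Sections \ref{S4} and \ref{S5} use the equation only through the energy bound and Lemmas \ref{Lres}, \ref{Lmey}, \ref{LHS} and \ref{Lgreen}. The proof of Lemma \ref{Lres} is unchanged. In Lemma \ref{Lmey} we have $\mathcal L^p=\ell^p$, and the discrete Helmholtz projection is bounded on $\ell^4$, uniformly in $L$, by the multiplier theorem. Lemma \ref{LHS} holds because $1_kK$ has bounded rank. For Lemma \ref{Lgreen} with $\beta=0$, the proof in Section \ref{S8} needs only Theorem \ref{TAKM}. Its lattice version is \cite[Theorem 2(iii)]{AD} with $k=0$ and all bonds open, combined with Caccioppoli's inequality.

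Thus Theorem \ref{T2} holds on the lattice, and $s>0$ by \cite[Proposition 4]{GN}. The proof of Theorem \ref{T4} applies with $F^0=\delta\sum_{k,i}(e\cdot e_i)^2Z_{k,i}$, whose third central moment is $n\delta^3\,\E(Z-\E Z)^3\sum_i(e\cdot e_i)^6$. \qed

\section{Moment bounds for the Green's function}\label{S8}

It remains to prove Lemma \ref{Lgreen}. Bounds of this type go back to Marahrens and Otto \cite{MO}. We need them for all admissible configurations, which are not stationary, and uniformly in $\beta$. We derive them from the large-scale Lipschitz estimate of Armstrong and Smart \cite{AS}, by a duality argument as in Bella and Giunti \cite{BG}. The following form is \cite[Theorem 3.3]{AKM}, after rescaling by an integer and applying the inequalities of Caccioppoli and Poincar\'e.

\begin{theo}[\cite{AS,AKM}]\label{TAKM}
Let $a$ be a symmetric, $\Z^d$-stationary random field on $\R^d$ that satisfies (H1) and has range of dependence at most $2\tau$. There is a random variable $\mathcal X\ge1$, with $\|\mathcal X\|_r\le C(r,d,a_*,a^*,\tau)$ for all $r<\infty$, such that the following holds. If $\mathcal X\le\rho\le R$ and $u\in H^1(B_R(0))$ solves $\nabla\cdot a\nabla u=0$, then
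\[
\fint_{B_\rho(0)}|\nabla u|^2\le C\fint_{B_R(0)}|\nabla u|^2 .
\]
\end{theo}

\pf{Lemma \ref{Lgreen}} Write $e_R(u)=(\fint_{B_R(j)}|\nabla u|^2)^{1/2}$. Let $\mathcal Y_j$ be the least constant, not smaller than $1$, such that
\[
\|1_j\nabla u\|\le\mathcal Y_j\,e_R(u)
\]
for all $R\in[\tau,L/4]$ and all $u\in H^1(B_R(j))$ with $\nabla\cdot a\nabla u=0$. This constant depends only on the sites within distance $L/4+\tau<L/2$ of $j$, and these sites are pairwise incongruent. By admissibility, $\mathcal Y_j$ has the same law as for the whole-space field $\alpha(\cdot,Z)$. For that field, Theorem \ref{TAKM} gives $\mathcal Y_0\le C(\mathcal X+\tau)^{d/2}$. So all moments of $\mathcal Y_j$ are bounded.

{\it Step 1: a source term.} If $-\nabla\cdot a\nabla u=f$ in $B_R(j)$, with $R\in[\tau,L/4]$, then
\begin{equation}\label{source}
\|1_j\nabla u\|\le C\mathcal Y_j\big(e_R(u)+R\|f\|_{L^\infty(B_R(j))}\big).
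\end{equation}
To see this, let $R_i=2^{-i}R$ for $0\le i\le I$, where $R_I\in[\tau,2\tau)$. Let $u_i$ be the $a$-harmonic function in $B_{R_i}(j)$ with the boundary values of $u$. The energy estimate gives $e_{R_i}(u-u_i)\le CR_i\|f\|_{L^\infty}$. Write
\[
u=u_0+\sum_{i<I}(u_{i+1}-u_i)+(u-u_I).
\]
Apply the definition of $\mathcal Y_j$ to $u_0$ and to each $u_{i+1}-u_i$. Summing the geometric series proves \eqref{source}.

{\it Step 2: the bound on $\Phi_j$.} Let $\lambda=\beta^{-1/2}\in(0,\infty]$. If $\beta>0$, extend $\phi$ periodically, and test \eqref{pde} on $\R^d$ with $\phi\,e^{-c|x-y|/\lambda}$ for a small constant $c$. This gives
\[
\fint_{B_\lambda(y)}|\nabla\phi|^2+\beta\phi^2\le C\qquad\text{for all }y\in\R^d .
\]
The local boundedness theorem \cite[Theorem 8.17]{GT}, applied at scale $\lambda$, then gives $|\phi|\le C\lambda$.

If $\lambda\le\tau$, then $\Phi_j\le C$ by covering $B(j)$ with balls of radius $\lambda$. Otherwise apply \eqref{source} to $u=x_1+\phi$, with $f=-\beta\phi$ and $R=\min(\lambda,L/4)$. We have $R\|f\|_{L^\infty}\le C$. We also have $e_R(u)\le C$, by the last display if $R=\lambda$, and by $F_M\le a^*M^d$ if $R=L/4$. Hence $\Phi_j\le C\mathcal Y_j$.

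{\it Step 3: the bound on $\kappa_{jk}$.} Suppose that $-\nabla\cdot a\nabla u+\beta u=0$ in $B_R(j)$, with $R\in[\tau,L/4]$. We claim that
\begin{equation}\label{mv}
\|1_j\nabla u\|\le C\mathcal Y_j\,e_R(u).
\end{equation}
This is trivial for $R\le4\tau$. For larger $R$, test the equation with $\chi^2u$, where $\chi$ is a cutoff between $B_{R/2}(j)$ and $B_R(j)$. This gives $\beta\|\chi u\|\le CR^{-1}\|\nabla u\|_{L^2(B_R(j))}$. Since $|u|$ is a subsolution for $-\nabla\cdot a\nabla$, local boundedness yields
\[
R\beta\sup_{B_{R/4}(j)}|u|\le CR\beta\Big(\fint_{B_{R/2}(j)}u^2\Big)^{1/2}\le Ce_R(u).
\]
Now \eqref{mv} follows from \eqref{source} on $B_{R/4}(j)$.

Finally, let $|j-k|\ge2\tau$ and $R=\min(|j-k|/2,L/4)$, so that $R\ge|j-k|/C_m$. The balls $B_R(j)$ and $B_R(k)$ are disjoint. We apply \eqref{mv} at $j$, take adjoints, and apply \eqref{mv} at $k$:
\[
\|1_jK1_k\|\le C\mathcal Y_jR^{-d/2}\|1_{B_R(j)}K1_k\|=C\mathcal Y_jR^{-d/2}\|1_kK1_{B_R(j)}\|\le C\mathcal Y_j\mathcal Y_kR^{-d}.
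\]
For $|j-k|<2\tau$ we have $\kappa_{jk}\le C$. H\"older's inequality completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{AD} S. Armstrong and P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.} 71 (2018); arXiv:1609.09431.
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019; arXiv:1705.05300.
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{BG} P. Bella and A. Giunti, Green's function for elliptic systems: moment bounds, \emph{Netw. Heterog. Media} 13 (2018).
\bibitem{BSW} M. Biskup, M. Salvi and T. Wolff, A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts, \emph{Comm. Math. Phys.} 328 (2014).
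\bibitem{BP} A. Bourgeat and A. Piatnitski, Approximations of effective coefficients in stochastic homogenization, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004).
\bibitem{Ch} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008).
\bibitem{CGS} L. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{CJOX} N. Clozeau, M. Josien, F. Otto and Q. Xu, Bias in the representative volume element method: periodize the ensemble instead of its realizations, \emph{Found. Comput. Math.} 24 (2024); arXiv:2205.14214.
\bibitem{CGO} J. Conlon, A. Giunti and F. Otto, Green's function for elliptic systems: existence and Delmotte--Deuschel bounds, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto, The structure of fluctuations in stochastic homogenization, \emph{Comm. Math. Phys.} 377 (2020); arXiv:1602.01717.
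\bibitem{DO} M. Duerinckx and F. Otto, Higher-order pathwise theory of fluctuations in stochastic homogenization, \emph{Stoch. PDE Anal. Comput.} 8 (2020); arXiv:1903.02329.
\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{Fi} J. Fischer, The choice of representative volumes in the approximation of effective properties of random materials, \emph{Arch. Ration. Mech. Anal.} 234 (2019); arXiv:1807.00834.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics, \emph{Invent. Math.} 199 (2015).
\bibitem{GN} A. Gloria and J. Nolen, A quantitative central limit theorem for the effective conductance on the discrete torus, \emph{Comm. Pure Appl. Math.} 69 (2016); arXiv:1410.5734.
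\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962).
\bibitem{MO} D. Marahrens and F. Otto, Annealed estimates on the Green function, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{M} N. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{N1} J. Nolen, Normal approximation for a random elliptic equation, \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem{N2} J. Nolen, Normal approximation for the net flux through a random conductor, \emph{Stoch. PDE Anal. Comput.} 4 (2016); arXiv:1406.2186.
\bibitem{Ow} H. Owhadi, Approximation of the effective conductivity of ergodic media by periodization, \emph{Probab. Theory Related Fields} 125 (2003).
\bibitem{R} R. Rossignol, Noise-stability and central limit theorems for effective resistance of random electric networks, \emph{Ann. Probab.} 44 (2016).
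\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs, \emph{Ann. Probab.} 47 (2019); arXiv:1710.01554.
\bibitem{W} J. Wehr, A lower bound on the variance of conductance in random resistor networks, \emph{J. Statist. Phys.} 86 (1997).
\end{thebibliography}

\end{document}
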